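# A short proof of the Wilczak–Zgliczyński period-doubling theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wilczak and Zgliczyński proved a general period-doubling theorem and verified its hypotheses by computer for the Rössler system. We give a short, self-contained proof of the general theorem, in every dimension and under fewer hypotheses. It uses neither the centre manifold theorem nor normal forms. We then deduce the Rössler theorems from a smaller part of the published interval computations. Those computations are quoted, not reproved.

## 1. Introduction

### Known results

Wilczak and Zgliczyński [WZ] proved that the Rössler system has two period-doubling bifurcations, near $a=2.832445$ and $a=3.837358$, joined by a branch of period-two orbits.

The mathematical part of their proof is a general theorem, [WZ, Theorems 4 and 9]. It turns inequalities on a box into a bifurcation diagram on that box and a description of the local maximal invariant set. Its proof uses two lemmas on zero sets, a smooth centre manifold for the parameter-extended map, and a sign analysis on four regions of that manifold. The computational part verifies the inequalities.

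The textbook route [K] uses a centre manifold and a cubic normal form. Its most streamlined validated version known to me is due to Hénot and Lessard [HL]. They enclose a zero of an augmented system of $4n+2$ equations and conclude through a $C^3$ centre manifold. Their conclusion is local, and their application is to a different model.

Explicit centre manifolds near a period doubling are constructed in [BHR]. Normal forms and cone conditions are used for pitchfork bifurcations of flows in [KZK].

### What is new

The proof below rests on two observations.

1. **A small two-cycle straddles the fixed point.** Together with convexity, this counts the two-cycles. It replaces Lemmas 2 and 3 and the proof of Theorem 4 in [WZ]. It also reduces a hypothesis on a whole edge of the box to a hypothesis at one point. In [WZ], the edge hypothesis required subdivisions into 16,000 and 10,000 pieces.

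2. **The maximal invariant set is totally ordered, and the map reverses the order.** Its extreme points therefore coincide or form a two-cycle. In the first case the set is a point. In the second, the cycle pins the ends of a graph transform, and no cut-off is needed.

For the Rössler system, the analytic argument needs only calculus, linear algebra and the contraction principle. Each bifurcation then follows from five of the thirteen enclosures that [WZ] lists for it.

The reduction and the factorisation (5) below are taken from [WZ], who follow [CH]. They also use the pairing of period-two points, but only in the last step of their Theorem 4. Cones and graph transforms are classical; see [HPS].

### What is not achieved

The general theorem (Theorems A and B below) is proved in full, without using any result of [WZ]. I do **not** give an independent proof of the Rössler statements. Section 5 takes interval computations from [WZ] as input, and I have neither rerun nor replaced them. In particular, the long numerical continuation between the two bifurcations is not shortened.

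## 2. Statements

Let $J=[\nu_1,\nu_2]$ and $I=[x_1,x_2]$. Let $Y\subset\mathbb R^{n-1}$ be the closure of an open set, and put $Q=I\times Y$. Let $P_\nu(z)$, with $z=(x,y)$, be of class $C^k$ in $(\nu,z)$, where $k\ge3$. Suppose that $P_\nu^2$ is defined on $Q$ for all $\nu\in J$. "Period two" always means minimal period two.

The standing hypotheses are as follows.

- **(H1)** For each $(\nu,x)\in J\times I$, the equation $y=\pi_yP_\nu^2(x,y)$ has exactly one solution $y(\nu,x)$ in $Y$. This solution lies in $\operatorname{int}Y$ and is $C^k$.
- **(H2)** $P_\nu$ has exactly one fixed point $p(\nu)$ in $Q$. Its first coordinate $\xi(\nu)$ lies in $(x_1,x_2)$ and is $C^k$.

Put
$$
\Gamma(\nu,x)=(x,y(\nu,x)),\qquad G(\nu,x)=x-\pi_xP_\nu^2\Gamma(\nu,x),\qquad \gamma(\nu)=G_x(\nu,\xi(\nu)).
$$

- **(H3)** $G_{xxx}>0$ on $J\times I$.

**Theorem A (the diagram).** *Assume (H1)–(H3), and*
$$
G_{x\nu}+t\,\xi'G_{xx}<0\quad\text{on }J\times I\text{ for all }t\in[0,1], \tag{1}
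$$
$$
\gamma(\nu_1)>0>\gamma(\nu_2),\qquad G(\nu_2,x_1)<0<G(\nu_2,x_2). \tag{2}
$$
*Then there is $\nu_b\in(\nu_1,\nu_2)$ such that*
$$
\operatorname{sign}\gamma(\nu)=\operatorname{sign}(\nu_b-\nu)\qquad(\nu\in J). \tag{3}
$$
*Put $x_b=\xi(\nu_b)$. There are an interval $[\bar x_1,\bar x_2]\subset(x_1,x_2)$, with $x_b$ and $\xi(\nu_2)$ in its interior, and a $C^{k-1}$ function $m:[\bar x_1,\bar x_2]\to[\nu_b,\nu_2]$ satisfying*
$$
m(x_b)=\nu_b,\qquad m(\bar x_1)=m(\bar x_2)=\nu_2,\qquad \operatorname{sign}m'(x)=\operatorname{sign}(x-x_b).
$$
*The solutions of $P_\nu^2z=z$ in $J\times Q$ form the two curves*
$$
\{(\nu,p(\nu)):\nu\in J\}\quad\text{and}\quad\{(m(x),\Gamma(m(x),x)):x\in[\bar x_1,\bar x_2]\}.
$$
*They meet only at $(\nu_b,p(\nu_b))$, and their projections to the $(\nu,x)$-plane meet only at $(\nu_b,x_b)$.*

Write $\operatorname{Inv}(X,P)$ for the set of points lying on two-sided orbits contained in $X$. Write $W_X^s(c,P)$ for the set of points whose forward orbit stays in $X$ and tends to $c$. Write $W_X^u(c,P)$ for the set of points having a backward orbit with these properties.

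**Definition** ([WZ, Definition 4]). The family has a *period-doubling bifurcation* at $(\nu_b,z_b)$ if this point has a neighbourhood $[\nu',\nu'']\times X$ with the following properties.

1. $P_\nu$ has exactly one fixed point $p(\nu)$ in $X$. It is continuous, lies in $\operatorname{int}X$, and equals $z_b$ at $\nu_b$.
2. For $\nu\ge\nu_b$, the fixed points of $P_\nu^2$ in $X$ are $p(\nu)$ and $c_\pm(\nu)$. Here $c_\pm$ are continuous curves in $\operatorname{int}X$, exchanged by $P_\nu$. They equal $z_b$ at $\nu_b$ and are distinct for $\nu>\nu_b$.
3. For $\nu\le\nu_b$, $\operatorname{Inv}(X,P_\nu)=\{p(\nu)\}$. For $\nu>\nu_b$, this set is an arc with endpoints $c_\pm(\nu)$, and it equals
$$
\overline{W_X^u(p,P_\nu)}\cap\Big(\overline{W_X^s(c_-,P_\nu^2)}\cup\overline{W_X^s(c_+,P_\nu^2)}\Big). \tag{4}
$$

**Theorem B (the dynamics).** *Assume (H1)–(H3), and assume (3) for some $\nu_b\in(\nu_1,\nu_2)$. Suppose that $DP_\nu(p(\nu))$, for $\nu\in J$, has a continuous branch $\lambda(\nu)$ of simple real eigenvalues with $\lambda(\nu_2)<-1$, and no other eigenvalue on the unit circle. Then the family has a period-doubling bifurcation at $(\nu_b,p(\nu_b))$.*

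Theorem A contains [WZ, Theorem 4]. Of their conditions on the edge $\{\nu_1\}\times I$, it keeps only $\gamma(\nu_1)>0$.

Theorems A and B together contain [WZ, Theorem 9], where continuity of $\lambda$ is implicit. Their hypotheses on the eigenvector and on $\lambda(\nu_1)$ are not needed. Unstable directions are allowed, and Theorem B requires no transversality.

## 3. Counting two-cycles

Factor out the fixed point:
$$
G(\nu,x)=(x-\xi(\nu))\,g(\nu,x),\qquad
g(\nu,x)=\int_0^1G_x\big(\nu,\xi(\nu)+t(x-\xi(\nu))\big)\,dt. \tag{5}
$$
Then $g$ is $C^{k-1}$, $g(\nu,\xi(\nu))=\gamma(\nu)$, and $g_{xx}=\int_0^1t^2G_{xxx}\,dt>0$.

The period-two points in $Q$ are exactly the points $\Gamma(\nu,x)$ with $g(\nu,x)=0$ and $x\ne\xi(\nu)$. Strict convexity gives:

$(*)$ *If $\gamma(\nu)<0$, then $g(\nu,\cdot)$ has at most one zero on each side of $\xi(\nu)$. These zeros are simple, so they vary continuously with $\nu$.*

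**Lemma 1.** *Assume (H1)–(H3). Let $\nu_b\in(\nu_1,\nu_2)$, with $\gamma(\nu_b)=0$ and $\gamma<0$ on $(\nu_b,\nu_2]$. Put $x_b=\xi(\nu_b)$ and $z_b=p(\nu_b)$.*

*(a) For $\nu$ slightly larger than $\nu_b$, there are exactly two period-two points $c_\pm(\nu)$ in $Q$. They are continuous, are exchanged by $P_\nu$, and tend to $z_b$ as $\nu\downarrow\nu_b$.*

*(b) $g_x(\nu_b,x_b)=0$, and $-1$ is an eigenvalue of $DP_{\nu_b}(z_b)$.*

*(c) If $z$ has period two under $P_\nu$ and $(\nu,z)$ is close enough to $(\nu_b,z_b)$, then $\gamma(\nu)<0$.*

*Proof.* (a) The strictly convex function $g(\nu_b,\cdot)$ vanishes at $x_b$, so it is positive on one side of $x_b$, say the right. Fix $x^*\in(x_b,x_2]$. For $\nu$ slightly larger than $\nu_b$,
$$
g(\nu,\xi(\nu))<0<g(\nu,x^*).
$$
So $g(\nu,\cdot)$ has a zero $x_+(\nu)\in(\xi(\nu),x^*)$, unique by $(*)$. Since $x^*$ was arbitrary, $x_+(\nu)\to x_b$.

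The period-two point $c_+=\Gamma(\nu,x_+)$ and its partner $c_-=P_\nu c_+$ both tend to $z_b\in\operatorname{int}Q$. Hence $c_-=\Gamma(\nu,x_-)$ for a second zero $x_-$, which also tends to $x_b$. Now $(*)$ gives (a).

(b) Apply Rolle's theorem between $x_-$ and $x_+$, and let $\nu\downarrow\nu_b$. This gives $g_x(\nu_b,x_b)=0$. Next divide the identity
$$
P_\nu c_+-P_\nu c_-=-(c_+-c_-)
$$
by $x_+-x_-$. In the limit, $DP_{\nu_b}(z_b)v=-v$, where $v=\Gamma_x(\nu_b,x_b)$ has first coordinate $1$.

(c) Put $\varphi(\nu,x)=\pi_xP_\nu\Gamma(\nu,x)$. The last equation gives $\varphi_x(\nu_b,x_b)=-1$. So, near $(\nu_b,x_b)$, the map $\varphi(\nu,\cdot)$ is strictly decreasing. It also fixes $\xi(\nu)$.

If $z=\Gamma(\nu,x)$ is a nearby period-two point, its partner lies in $Q$. Thus $x$ and $\varphi(\nu,x)$ are zeros of $g(\nu,\cdot)$ on opposite sides of $\xi(\nu)$. Strict convexity gives $\gamma(\nu)<0$. ∎

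**Proof of Theorem A.** Differentiating (5) and using (1), we get
$$
g_\nu=\int_0^1\big(G_{x\nu}+(1-t)\xi'G_{xx}\big)\,dt<0. \tag{6}
$$
Let $\nu_b$ be the largest zero of $\gamma$. By Lemma 1(b), the convex function $g(\nu_b,\cdot)$ has minimum $0$ at $x_b$. By (6), $g>0$ for all $\nu<\nu_b$. This proves (3).

The strictly convex function $g(\nu_2,\cdot)$ is positive at $x_1$ and $x_2$, and negative at $x_b$ and $\xi(\nu_2)$. Let $[\bar x_1,\bar x_2]$ be the interval on which it is nonpositive.

By (6), $g(\cdot,x)$ has a zero exactly when $x$ lies in this interval. The zero $m(x)$ is unique and lies in $[\nu_b,\nu_2]$, with $m(x_b)=\nu_b$ and $m(\bar x_i)=\nu_2$. By the implicit function theorem, $m$ is $C^{k-1}$ and $m'=-g_x/g_\nu$. In particular, $m'(x_b)=0$.

For $x\ne x_b$ we have $g(m(x),x_b)\le0=g(m(x),x)$. By strict convexity, $g_x(m(x),x)$ has the sign of $x-x_b$, and hence so does $m'(x)$.

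Finally, (5) shows that the two curves contain all solutions. They, or their projections, meet exactly where $\gamma=0$. ∎

## 4. The invariant set

Write $\mathbb R^n=\mathbb R\times E^s\times E^u$ and $z=(z^c,z^s,z^u)$. Let $|z|$ be the maximum of the norms of the three components. Either of $E^s,E^u$ may be trivial. Let
$$
L=\operatorname{diag}(-1,S,U),\qquad \|S\|\le\kappa,\quad\|U^{-1}\|\le\kappa,\quad 0<\kappa<1.
$$

**Lemma 2.** *Let $P=L+N$ on a closed ball $D$, where $N$ is $\varepsilon$-Lipschitz and $\kappa+2\varepsilon<1$. Suppose that $K=\operatorname{Inv}(D,P)$ is nonempty.*

*(a) For $z,w\in K$, we have $|z-w|=|z^c-w^c|$. The map $P$ reverses the resulting order on $K$. It exchanges the least point $e_-$ and the greatest point $e_+$.*

*(b) Suppose that $e_-\ne e_+$ and that $D$ contains the closed ball of radius $|e_+-e_-|$ about $e_-$. Then $K$ is an arc from $e_-$ to $e_+$.*

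*Proof.* (a) The difference $d_j$ of two two-sided orbits in $D$ is bounded and satisfies
$$
|d_{j+1}-Ld_j|\le\varepsilon|d_j|. \tag{7}
$$
Say that $d_j\ne0$ has type $c$, $s$ or $u$ if the corresponding component attains its norm.

If $d_j$ has type $u$, then
$$
|d_{j+1}^u|\ge(\kappa^{-1}-\varepsilon)|d_j|>(1+\varepsilon)|d_j|,
$$
while the other components of $d_{j+1}$ have norm at most $(1+\varepsilon)|d_j|$. So type $u$ persists forwards with geometric growth, which is impossible.

If $d_{j+1}$ has type $s$, then
$$
0<|d_{j+1}|\le(\kappa+\varepsilon)|d_j|<(1-\varepsilon)|d_j|.
$$
By (7), $d_j$ cannot have type $c$, so it has type $s$. Thus type $s$ persists backwards with geometric growth, which is also impossible.

Hence every nonzero $d_j$ has type $c$, and (7) shows that $d_{j+1}^c$ and $d_j^c$ have opposite signs. Since $K$ is compact and $P(K)=K$, its extreme points are exchanged.

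(b) Put $T=[e_-^c,e_+^c]$. Let $\mathcal H$ be the set of $1$-Lipschitz curves $H:T\to\mathbb R^n$ from $e_-$ to $e_+$ with $H^c(t)=t$. These curves lie in $D$. The set $\mathcal H$ is complete in the uniform metric, and by (a) it contains the chord.

For $H\in\mathcal H$, put $f_H(t)=(PH(t))^c$. This function has difference quotients in $[-1-\varepsilon,-1+\varepsilon]$ and exchanges the ends of $T$. It is therefore a homeomorphism of $T$. Define $\widetilde H$ by $\widetilde H^c(t)=t$ and
$$
\widetilde H^s\circ f_H=SH^s+N^s\circ H,\qquad
\widetilde H^u=U^{-1}\big(H^u\circ f_H-N^u\circ H\big).
$$
Since $Pe_\pm=e_\mp$, the endpoints are unchanged. The two components have Lipschitz constants at most $(\kappa+\varepsilon)/(1-\varepsilon)$ and $\kappa(1+2\varepsilon)$, both less than $1$. So $\widetilde H\in\mathcal H$.

If $\|H_1-H_2\|=r$, then $\|f_{H_1}-f_{H_2}\|\le\varepsilon r$. All the curves are $1$-Lipschitz, so
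$$
\|\widetilde H_1^s-\widetilde H_2^s\|\le(\kappa+\varepsilon)r+\varepsilon r,\qquad
\|\widetilde H_1^u-\widetilde H_2^u\|\le\kappa(r+2\varepsilon r).
$$
Thus $H\mapsto\widetilde H$ is a contraction. Its fixed point satisfies $P\circ H=H\circ f_H$, so $H(T)\subset K$. By (a), $K$ projects injectively into $T$. Hence $K=H(T)$. ∎

We also need one identity. Put $\Delta(\nu)=\det\big(\mathrm{Id}-\partial_y\pi_yP_\nu^2(p(\nu))\big)$. Differentiating $\Gamma-P_\nu^2\Gamma=(G,0)$ in $x$ at the fixed point gives
$$
(\mathrm{Id}-DP_\nu^2)(1,y_x)=(\gamma,0).
$$
A column operation therefore yields
$$
\det\big(\mathrm{Id}-DP_\nu^2(p(\nu))\big)=\gamma(\nu)\Delta(\nu). \tag{8}
$$

**Proof of Theorem B.**

*Step 1: a point or an arc.* By Lemma 1(b), $\lambda(\nu_b)=-1$. Put the origin at $z_b=p(\nu_b)$. In spectral coordinates with adapted norms, $L=DP_{\nu_b}(z_b)$ has the form above.

Fix a small $\varepsilon>0$, depending only on $L$. Choose a closed ball $D\subset\operatorname{int}Q$ about $z_b$ such that, for $\nu$ near $\nu_b$, the map $P_\nu-L$ is $\varepsilon$-Lipschitz on $D$ and Lemma 1(c) applies there. Choose a smaller concentric closed ball $X$ with $P_\nu(X)\subset D$ for $\nu$ near $\nu_b$. From now on $\nu$ is sufficiently close to $\nu_b$.

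Parts 1 and 2 of the definition follow from (H2) and Lemma 1. Put $K_\nu=\operatorname{Inv}(D,P_\nu)$. This set contains $p(\nu)$.

If $\nu\le\nu_b$, then $D$ contains no two-cycle, by (3) and Lemma 1(c). The extreme points of $K_\nu$ therefore coincide, so $K_\nu=\{p(\nu)\}$.

If $\nu>\nu_b$, then $K_\nu$ contains the unique two-cycle $\{c_-,c_+\}$, so these are its extreme points. They tend to $z_b$, so Lemma 2 shows that $K_\nu$ is an arc between them, contained in $X$.

In both cases $K_\nu=\operatorname{Inv}(X,P_\nu)$.

*Step 2: the direction of motion.* Let $\nu>\nu_b$, and drop it from the notation. The map $P^2$ is an increasing homeomorphism of $K$ whose only fixed points are $c_-,p,c_+$. The map $P$ exchanges the two open subarcs between them. So either all $P^2$-orbits in these subarcs run from $p$ to $c_\pm$, or all run from $c_\pm$ to $p$. We exclude the second alternative.

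Suppose first that $\Delta$ has no zero, as is the case whenever (H1) is verified by an interval Newton test. By (3) and (8), $\lambda\ne-1$ on $(\nu_b,\nu_2]$. Hence $\lambda<-1$ there.

Let $\ell_\nu$ be a left eigenvector for $\lambda(\nu)$, chosen continuously with $\ell_{\nu_b}(z)=z^c$. By Lemma 2(a), for $\nu$ near $\nu_b$ we have $|\ell_\nu(z-p)|\ge\frac12|z-p|$ on $K$. Therefore
$$
\frac{\ell_\nu(Pz-p)}{\ell_\nu(z-p)}\longrightarrow\lambda<-1\qquad\text{as }z\to p\text{ in }K\setminus\{p\}.
$$
So no orbit in $K\setminus\{p\}$ converges to $p$. The case in which $\Delta$ has a zero is treated in Step 4.

*Step 3: formula (4).* By Step 2, the open subarcs lie in the closed set (4). Hence so does $K$.

Conversely, by compactness, a point of (4) has a backward orbit in $X$, and all its even forward iterates lie in $X$. Its odd iterates lie in $P(X)\subset D$. So the point belongs to $K$.

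*Step 4: singular reductions.* The hypotheses of [WZ] allow $\Delta$ to vanish, so we complete Step 2 in that case too. This step is not needed for the Rössler system.

The index of an isolated fixed point of a map $F$ is the local Brouwer degree of $\mathrm{Id}-F$. This degree is invariant under homotopies that keep the zero uniformly isolated. It equals $\operatorname{sign}\det(\mathrm{Id}-DF)$ when the determinant is nonzero [D, Chapter 1].

Put $B=\operatorname{diag}(S,U)$ and $\sigma=\operatorname{sign}\det(\mathrm{Id}-B^2)$. The product of $1-\mu^2$ over the eigenvalues $\mu$ other than $\lambda$ is real, continuous and nonzero on $J$. It therefore has sign $\sigma$. So the index of $P_{\nu_2}^2$ at $p(\nu_2)$ is $-\sigma$.

On $(\nu_b,\nu_2]$ we have $\gamma\ne0$, so by (5) the point $p(\nu)$ is isolated among the fixed points of $P_\nu^2$, locally uniformly in $\nu$. Its index is therefore $-\sigma$ throughout this interval.

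Suppose now that the orbits in the open subarcs run towards $p$. Take $H$ and $f=f_H$ from Lemma 2. Then $d(t)=t-f^2(t)$ has the sign of $t-p^c$ near $p^c$. Use the coordinates $z=H(t)+(0,\eta)$. This change is a shear, so it preserves degree. We have
$$
z-P^2z=\big[H(t)-H(f^2t)\big]+\big(0,(\mathrm{Id}-B^2)\eta\big)+O(\varepsilon|\eta|),
$$
with constants depending only on $L$. The bracket has first component $d(t)$ and norm $|d(t)|$.

For $\tau\in[0,1]$, consider a zero of
$$
\tau(z-P^2z)+(1-\tau)\big(t-p^c,(\mathrm{Id}-B^2)\eta\big).
$$
The first component gives $\tau|d(t)|+(1-\tau)|t-p^c|=O(\varepsilon|\eta|)$. The other components then give $|(\mathrm{Id}-B^2)\eta|=O(\varepsilon|\eta|)$. Since $\varepsilon$ is small, $\eta=0$, and hence $t=p^c$.

This homotopy shows that the index is $\sigma$, a contradiction. ∎

## 5. The Rössler system

Consider
$$
\dot w_1=-w_2-w_3,\qquad \dot w_2=w_1+0.2\,w_2,\qquad \dot w_3=0.2+w_3(w_1-a).
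$$
Let $R_a$ be the return map to $\{w_1=0,\ \dot w_1>0\}$. Put
$$
J_1=[a_1,a_2]=[2.83244,\ 2.832446],\qquad J_2=[a_3,a_4]=[3.83735812,\ 3.837358168411].
$$
Let $Q_1$ and $Q_2$ be the boxes called $Y\times Z$ and $Y_2\times Z_2$ in [WZ, §6]. We write $(x,y)$ for the affine coordinates used there.

**Theorem C** ([WZ, Theorems 10, 16 and 21]).

*(i) $R_a$ has a period-doubling bifurcation in $\operatorname{int}(J_1\times Q_1)$, and $R_a^2$ has one in $\operatorname{int}(J_2\times Q_2)$. Denote their parameters by $\bar a_1$ and $\bar a_2$.*

*(ii) There is a continuous curve $q(a)$, $a\in(\bar a_1,\bar a_2]$, of period-two points of $R_a$. For $a\le a_2$, both $q(a)$ and $R_aq(a)$ lie in $Q_1$. For $a\ge a_3$, $q(a)$ lies in $Q_2$.*

We deduce this from four computed facts, (N1)–(N4), all quoted from [WZ].

### The two bifurcations

**(N1)** ([WZ, Lemmas 12–15 and 17–20].) Interval Newton tests verify (H1) and (H2) on both boxes. The test for (H1) also certifies $\Delta\ne0$. The following bounds, rounded outwards, hold. Here $\lambda$ and $\mu$ are the two real eigenvalues at the fixed point.

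| Quantity | $R_a$ on $J_1\times Q_1$ | $R_a^2$ on $J_2\times Q_2$ |
|---|---|---|
| $G_{xxx}$ | $>1.8$ | $>11.7$ |
| $\lvert\mu\rvert$ | $<0.002$ | $<0.0001$ |
| $\lambda'$ | $[-0.71,-0.62]$ | $[-1.66,-1.64]$ |
| $1+\lambda$ at the right endpoint | $[-6.5,-6.4]\cdot10^{-7}$ | $[-1.5,-1.4]\cdot10^{-12}$ |
| $\gamma$ at the right endpoint | $<0$ | $<0$ |

*Proof of (i) from (N1).* The intervals have lengths $6\cdot10^{-6}$ and $4.8411\cdot10^{-8}$. We have
$$
0.62\cdot6\cdot10^{-6}>6.5\cdot10^{-7},\qquad 1.64\cdot4.8\cdot10^{-8}>1.5\cdot10^{-12}.
$$
So in each case $1+\lambda$ decreases strictly through zero at an interior parameter. Moreover $|1+\lambda|<10^{-5}$ throughout, so $\lambda$ is simple and $1-\lambda>0$.

Identity (8) reads
$$
\gamma\Delta=(1+\lambda)(1-\lambda)(1-\mu^2).
$$
At the right endpoint it gives $\Delta>0$, so $\Delta>0$ throughout. Hence $\gamma$ has the sign of $1+\lambda$, which is (3). Theorem B applies. ∎

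### The connecting branch

**Lemma 3.** *Assume (H1)–(H3). Suppose that $\gamma<0$, $g(\cdot,x_1)>0$ and $g(\cdot,x_2)>0$ on a parameter interval. Then, on that interval, $Q$ contains exactly two period-two points, and they are continuous. If $P_\nu$ exchanges them for one parameter, it does so for all.*

*Proof.* The first assertion follows from the intermediate value theorem and $(*)$. Both points $c_\pm$ lie in $\operatorname{int}Q$.

The set of parameters with $P_\nu c_+=c_-$ is closed. It is also open: at nearby parameters, $P_\nu c_+$ is a period-two point in $Q$ different from $c_+$, so it equals $c_-$. ∎

Part (ii) uses three further computed facts.

**(N2)** ([WZ, Lemmas 12, 14 and 15].) On $J_1\times Q_1$,
$$
G_{xa}\le-0.2788,\qquad |G_{xx}|\le0.2085,\qquad |\xi'|\le1.3337,\qquad G(a_2,x_1)<0<G(a_2,x_2).
$$

**(N3)** ([WZ, §7, Algorithm 1].) Five consecutive intervals cover $[a_2,2.8329]$. They come with an increasing sequence of boxes containing $Q_1$, on which (H1)–(H3) hold. For each parameter, $G$ is negative at the left end and positive at the right end. It also takes a positive value to the left of $\xi$ and a negative value to the right of $\xi$.

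**(N4)** ([WZ, §7, Algorithm 2 and the endpoint checks].) Validated continuation gives a continuous curve of period-two points over $[2.8329,a_3]$. It starts in the last box of (N3) and ends in $Q_2$.

*Proof of (ii) from (N1)–(N4).* Since $0.2085\cdot1.3337<0.2788$, inequality (6) holds on the first box. With the corner signs in (N2), it gives $g(a,x_i)>0$ for all $a\in J_1$ and $i=1,2$. Lemmas 1(a) and 3 now give a continuous two-cycle in $Q_1$ over $(\bar a_1,a_2]$.

On each box of (N3), $g$ is positive at both ends and negative somewhere on each side of $\xi$. Convexity gives $\gamma<0$, so Lemma 3 applies. The boxes are nested, so the cycles agree at the junctions. At $a=2.8329$, one point of the cycle is the initial point of the curve in (N4). Follow that point, and then that curve.

The curve ends at the unique fixed point $p(a_3)$ of $R_{a_3}^2$ in $Q_2$. Continue along $p(a)$ up to $\bar a_2$.

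It remains to check that the period stays two. The set $\{a\in J_2:R_ap(a)=p(a)\}$ is closed. It is also open, because $R_ap(a)$ is fixed by $R_a^2$ and $p(a)\in\operatorname{int}Q_2$ is the only such point in $Q_2$. It omits $a_3$, so it is empty. ∎
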